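# The Clifford algebra analogue of Cartan's theorem for all compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvert, Grizelj, Krutov and Pandžić described the invariants $\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$ in terms of primitive elements, for symmetric pairs with $\mathfrak g$ simple other than $(\mathfrak e_6,\mathfrak{sp}_8)$. We prove a Clifford analogue of Cartan's theorem for every compact homogeneous space $G/K$, symmetric or not. We determine exactly when it takes their product form and deforms $H(G/K)$. This happens whenever $\mathfrak k$ is the fixed algebra of an automorphism. In particular, their theorem and their relative version of Kostant's Clifford algebra conjecture hold for all symmetric pairs. No classification is used.

## 1. Introduction

### 1.1 Setting

Let $G$ be a compact connected Lie group and $K$ a closed connected subgroup. Disconnected subgroups are treated in §7. Let $\mathfrak g\supset\mathfrak k$ be the complexified Lie algebras. Let $B$ be an invariant symmetric form that is negative definite on $\mathrm{Lie}(G)$, and put $\mathfrak p=\mathfrak k^\perp$. We identify spaces with their duals using $B$.

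The algebra $\mathrm{Cl}(\mathfrak p)$ has relations $xy+yx=2B(x,y)$. We write $q:\wedge\mathfrak p\to \mathrm{Cl}(\mathfrak p)$ for antisymmetrization and $(e_i)$ for an orthonormal basis of $\mathfrak p$. The formulas
$$\lambda(\xi)=\tfrac14\sum_i[\xi,e_i]\wedge e_i,\qquad \alpha(\xi)=q(\lambda(\xi))\qquad(\xi\in\mathfrak k)$$
define algebra maps $\lambda:S(\mathfrak k)\to\wedge\mathfrak p$ and $\alpha:U(\mathfrak k)\to\mathrm{Cl}(\mathfrak p)$. Brackets in superalgebras are supercommutators. Put
$$C=\mathrm{Cl}(\mathfrak p)^{\mathfrak k},\qquad c=-\tfrac1{12}\sum_{i,j,k}B([e_i,e_j],e_k)\,e_ie_je_k,\qquad d=\tfrac12[c,\cdot\,],\qquad \mathcal H=H(C,d).$$
The associated graded of $(C,d)$ is the relative Chevalley–Eilenberg complex, which computes $H(G/K)=H(G/K;\mathbb C)$; see §2. So $\mathcal H$ is the Clifford counterpart of $H(G/K)$. **For a symmetric pair, $c=0$ and $\mathcal H=\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$.**

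Choose nested maximal tori, with complexified Lie algebras $\mathfrak t\subset\mathfrak h=\mathfrak t\oplus\mathfrak a$, where $\mathfrak a\subset\mathfrak p$. Put $r=\dim\mathfrak t$ and $n=\dim\mathfrak h$. Let $W_K$ and $W$ be the Weyl groups, and let $\rho$ be a half sum of positive roots of $\mathfrak g$. Put
$$X=W\rho\cap\mathfrak t,\qquad X^+=\{\mu\in X:\mu\text{ is }\mathfrak k\text{-dominant}\}.$$
Each $\mu\in X$ defines a Harish-Chandra homomorphism $\mathrm{hc}_\mu:C\to\mathrm{Cl}(\mathfrak a)$, recalled in §3.

We identify the centre $Z(\mathfrak k)$ of $U(\mathfrak k)$ with $R=\mathbb C[\mathfrak t]^{W_K}$ by the Harish-Chandra isomorphism. Let $\mathrm{Pr}$ be the image of $\alpha(R)$ in $\mathcal H$. For a symmetric pair, this is the algebra spanned by the isotypic projections of the spin module.

Let $f_1,\dots,f_n$ be homogeneous generators of $\mathbb C[\mathfrak h]^W$, with $\deg f_i=m_i+1$. Their gradients at any regular point form a basis of $\mathfrak h$. Define the ideals
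$$I_\rho=(f_i|_{\mathfrak t}-f_i(\rho))_i\subset R,\qquad I_+=(f_i|_{\mathfrak t})_i\subset R,\qquad J=\{f\in\mathbb C[\mathfrak h]^W:f|_{\mathfrak t}=0\}.$$

Polynomials of degree $m$ have filtration degree $2m$. Subspaces, quotients and cohomology carry the induced filtrations. A *filtered isomorphism* is a bijection that maps each $F_k$ onto $F_k$.

### 1.2 Previously known results

Cartan's theorem [Ca] says that $H(G/K)$ is the cohomology of $R\otimes\wedge(u_1,\dots,u_n)$ with differential $u_i\mapsto -f_i|_{\mathfrak t}$. It holds for every pair $(G,K)$.

Kostant [K97] proved that $\mathrm{Cl}(\mathfrak g)^{\mathfrak g}$ is the Clifford algebra on the space $P_\wedge(\mathfrak g)$ of primitive invariants. Bazlov and Kostant [Ba] showed that the Harish-Chandra map sends $qP_\wedge(\mathfrak g)$ onto $\mathfrak h$. Kostant's conjecture on the resulting filtration of $\mathfrak h$ was proved by Joseph [J] and Alekseev–Moreau [AMo].

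The best relative result I know is due to Calvert, Grizelj, Krutov and Pandžić [CGKP, Theorems 1.1 and 1.2]. It builds on work of Kostant and on [CNP, LR]. Let $P_\wedge(\mathfrak p)$ be the restriction of $P_\wedge(\mathfrak g)$ to $\mathfrak p$, and let $\tilde B(x,y)$ be the degree zero part of $\iota_xy$. They assume that **$(G,K)$ is symmetric, $G$ is simple, and $(\mathfrak g,\mathfrak k)\neq(\mathfrak e_6,\mathfrak{sp}_8)$**. They obtain
$$\mathrm{Cl}(\mathfrak p)^{\mathfrak k}\cong \mathrm{Pr}\otimes\mathrm{Cl}(qP_\wedge(\mathfrak p),\tilde B),\qquad \mathrm{Pr}\cong R/I_\rho .$$
They recover Cartan's theorem for these pairs on passing to associated graded algebras, and they give a relative form of Kostant's conjecture. Their proof uses the classification of symmetric pairs.

For non-symmetric pairs, the kernel of $c$ on the spin module was computed by Kostant [K99] in equal rank and by Mehdi–Zierau [MZ] in general. This determines $\mathcal H$ as an abstract algebra, but not its filtration or its primitive elements.

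### 1.3 Results

Let $V$ have basis $u_1,\dots,u_n$, with $u_i$ in filtration degree $2m_i+1$. Define a filtered differential superalgebra $\mathcal M=R\otimes\mathrm{Cl}(V)$ by
$$u_iu_j+u_ju_i=2B(\nabla f_i(\rho),\nabla f_j(\rho)),\qquad \delta R=0,\qquad \delta u_i=f_i(\rho)-f_i|_{\mathfrak t}.$$
Here $\delta$ is an odd derivation. Under $q$ it is the Koszul differential on $R\otimes\wedge V$. The associated graded $\operatorname{gr}\mathcal M$ is Cartan's complex.

**Theorem 1 (all pairs).** *For every pair $(G,K)$ the following hold.*

*(a) There is a filtered chain map $\Psi:\mathcal M\to C$ whose associated graded is Cartan's quasi-isomorphism. It induces an isomorphism of filtered algebras $H(\mathcal M,\delta)\cong\mathcal H$.*

*(b) The maps $\mathrm{hc}_\mu$ induce an algebra isomorphism $\mathcal H\cong\prod_{\mu\in X^+}\mathrm{Cl}(\mathfrak a)$. In particular $\mathcal H\ne0$ exactly when $X\neq\emptyset$.*

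*(c) There is a filtered algebra isomorphism $\mathrm{Pr}\cong R/I_\rho$, and $R/I_\rho\cong\mathbb C^{X^+}$.*

*(d) For $f\in J$ there is a unique $T(f)\in\mathcal H$ with $\mathrm{hc}_\mu T(f)=\nabla f(\mu)$ for all $\mu\in X$. It is odd, and $T(f)^2=B(\nabla f(\rho),\nabla f(\rho))$. If $\deg f\le m+1$, then $T(f)\in F_{2m+1}\mathcal H$.*

Put $\mathcal P=T(J)$, with the quadratic form $\phi\mapsto\phi^2$. We filter $\mathrm{Cl}(\mathcal P)$ using the filtration of $\mathcal P$.

For $\mu\in X$, let $\check{\mathfrak g}\supset\check{\mathfrak h}=\mathfrak h^*$ be the dual Lie algebra. Let $\check e\in\check{\mathfrak g}$ be a sum of simple root vectors for the chamber of $\mu$. View $\mathfrak h$ as the zero weight space of $\check{\mathfrak g}^*$, and put
$$\mathcal F^{(m)}_\mu=\{x\in\mathfrak h:(\operatorname{ad}^*\check e)^{m+1}x=0\}.$$

**Theorem 2 (the product form).** *The following are equivalent.*

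*(i) $X\ne\emptyset$, and the generators $f_i$ can be chosen so that $f_{r+1},\dots,f_n$ vanish on $\mathfrak t$.*

*(ii) Multiplication $\mathrm{Pr}\otimes\mathrm{Cl}(\mathcal P)\to\mathcal H$ is a filtered algebra isomorphism, and $\operatorname{gr}\mathcal H\cong H(G/K)$ as graded algebras.*

*(iii) $\mathcal H$ is generated by $\mathrm{Pr}$ and $\mathcal P$, and $\dim\mathcal H=\dim H(G/K)$.*

*These conditions hold if $\mathfrak k=\mathfrak g^\sigma$ for an automorphism $\sigma$ of $\mathrm{Lie}(G)$ that preserves $B$, of any order. When they hold, $\operatorname{gr}I_\rho=I_+$, the classes $T(f_{r+1}),\dots,T(f_n)$ form a basis of $\mathcal P$, and the relative Kostant conjecture is true:*
$$\mathrm{hc}_\mu(F_{2m+1}\mathcal P)=\mathfrak a\cap\mathcal F^{(m)}_\mu\qquad(\mu\in X,\ m\ge0).\tag{1}$$

**Theorem 3 (all symmetric pairs).** *Suppose $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. Then the conditions of Theorem 2 hold, and so do the following.*

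*(a) $\mathcal P=qP_\wedge(\mathfrak p)$, and its form is $\tilde B$, which is nondegenerate. Hence*
$$\mathrm{Pr}\otimes\mathrm{Cl}(qP_\wedge(\mathfrak p),\tilde B)\longrightarrow\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$$
*is a filtered algebra isomorphism.*

*(b) $\mathrm{Pr}=q(\lambda(S(\mathfrak k)^{\mathfrak k}))$. Moreover $q(\eta\wedge\omega)=q(\eta)q(\omega)$ for $\eta\in\lambda(S(\mathfrak k)^{\mathfrak k})$ and $\omega\in\wedge P_\wedge(\mathfrak p)$.*

*(c) Under Theorem 1(b), $qP_\wedge(\mathfrak p)$ is exactly the diagonal copy of $\mathfrak a$.*

To my knowledge, Theorem 1(a),(c),(d) and Theorem 2 are new for non-symmetric pairs of unequal rank. Theorem 3 and (1) settle the excluded pair $(\mathfrak e_6,\mathfrak{sp}_8)$. Theorem 3(b) shows that the decomposition respects the grading and not only the filtration. The abstract algebra structure in Theorem 1(b) is not claimed as new, although we reprove it. No result of [CGKP] is used.

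The main tool is a gradient formula, Proposition 7. It has two antecedents. Kostant [K03, §2] computed the Dirac operator on highest weight vectors. Rohr [R1] applied the Harish-Chandra projection to cochains of transgression in $U(\mathfrak g)\otimes\mathrm{Cl}(\mathfrak g)$.

## 2. The chain map

A *filtered complex* here is a super vector space with an exhaustive increasing filtration and an odd differential, such that $F_k=0$ for $k\ll0$ and $dF_k\subset F_{k+1}$. Its associated graded is a cochain complex.

**Lemma 4.** *Let $\psi:M\to N$ be a filtered chain map such that $\operatorname{gr}\psi$ is a quasi-isomorphism. Then every cocycle $x\in F_kN$ equals $\psi(m)+db$, with $m\in F_kM$ a cocycle and $b\in F_{k-1}N$. Moreover $H(\psi)$ is a filtered isomorphism.*

*Proof.* Give the cone $M\oplus N$ the differential $(m,x)\mapsto(-dm,\psi m+dx)$ and the filtration $F_k=F_{k+1}M\oplus F_kN$. Its associated graded is acyclic. By induction on $k$, every cocycle in $F_k$ is the differential of an element of $F_{k-1}$. So the cone is acyclic and $H(\psi)$ is bijective. Applying the same statement to $(0,x)$ gives the rest. ∎

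Let $\mathcal A=U(\mathfrak g)\otimes\mathrm{Cl}(\mathfrak p)$ and $\mathcal W=\mathcal A^{\mathfrak k}$. Write $\hat\xi=\xi\otimes1$ for $\xi\in\mathfrak g$. Filter $\mathcal A$ by giving $\hat\xi$ degree 2 and $1\otimes\mathfrak p$ degree 1. The algebra $\mathfrak k$ acts on $\mathcal A$ by commutators with $\Delta(\xi)=\hat\xi+\alpha(\xi)$. Hence $\Delta(R)$ is central in $\mathcal W$, and likewise $\alpha(R)$ is central in $C$.

Let $D=\sum_i\hat e_ie_i+c$ be Kostant's cubic Dirac element, and put $d=\frac12[D,\cdot\,]$. For $f\in\mathbb C[\mathfrak h]^W$, let $z_f\in Z(\mathfrak g)$ be the element with Harish-Chandra image $f$. We use the following theorem of Huang–Pandžić, Kostant and Alekseev–Meinrenken ([HP], [K99], [K03, Theorem 0.2], [AM, Theorems D and E]).

> $D^2$ is central in $\mathcal W$, so $d^2=0$ on $\mathcal W$. The map $\Delta$ induces an isomorphism $R\to H(\mathcal W,d)$, and $z_f$ is cohomologous to $\Delta(f|_{\mathfrak t})$.

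The augmentation of $U(\mathfrak g)$ gives a surjective filtered algebra map $\varepsilon:\mathcal W\to C$. It satisfies
$$\varepsilon(D)=c,\qquad \varepsilon\Delta=\alpha,\qquad \varepsilon(z_f)=f(\rho).$$
In particular $\varepsilon$ is a chain map and $d^2=0$ on $C$.

Supercommutators in $\mathcal A$ lower total degree by 2, so $dF_k\subset F_{k+1}$. The induced odd derivation $\bar d$ of $\operatorname{gr}\mathcal A=S(\mathfrak g)\otimes\wedge\mathfrak p$ is given, for $x\in\mathfrak p$ and $\xi\in\mathfrak g$, by
$$\bar dx=\hat x-\tfrac14\sum_{j,k}B(x,[e_j,e_k])\,e_j\wedge e_k,\qquad \bar d\hat\xi=\tfrac12\sum_i\widehat{[e_i,\xi]}\,e_i.\tag{2}$$
So on $\overline{\mathcal W}=\operatorname{gr}\mathcal W=(S(\mathfrak g)\otimes\wedge\mathfrak p)^{\mathfrak k}$ we have $\bar d=\kappa+\frac12d_{CE}$. Here $\kappa$ is the Koszul derivation $x\mapsto\hat x$, and $d_{CE}$ is the relative Chevalley–Eilenberg differential with coefficients in $S(\mathfrak g)$. Applying $\varepsilon$ shows that $\operatorname{gr}C=(\wedge\mathfrak p)^{\mathfrak k}$ has differential $\frac12d_{CE}$.

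**Lemma 5.** *The map $j=\operatorname{gr}\Delta:S(\mathfrak k)^{\mathfrak k}\to\overline{\mathcal W}$ is a quasi-isomorphism. If $\deg f\le m+1$, there is an odd $A_f\in F_{2m+1}\mathcal W$ with*
$$dA_f=z_f-\Delta(f|_{\mathfrak t}).\tag{3}$$

*Proof.* Filter $\overline{\mathcal W}$ by word length in the generators $\hat\xi$ and $x$. This filtration is finite in each degree. The operator $\kappa$ preserves word length, $d_{CE}$ raises it, and $j(y)=y\otimes1+(\text{longer words})$. The cohomology of $\kappa$ is $S(\mathfrak k)^{\mathfrak k}\otimes1$, because $S(\mathfrak p)\otimes\wedge\mathfrak p$ is a resolution of $\mathbb C$ and taking invariants is exact. So $j$ is a quasi-isomorphism.

Apply Lemma 4 to $\Delta:(R,0)\to\mathcal W$ and the cocycle $z_f\in F_{2m+2}$. This gives $z_f=\Delta(y)+dA_f$ with $A_f\in F_{2m+1}$. We may replace $A_f$ by its odd part. The quoted theorem forces $y=f|_{\mathfrak t}$. ∎

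Put $a_f=\varepsilon(A_f)\in F_{2m+1}C$ and $a_i=a_{f_i}$. By (3),
$$da_f=f(\rho)-\alpha(f|_{\mathfrak t}).\tag{4}$$
For $y\in R$, define
$$\Psi\big(y\otimes q(u_{i_1}\wedge\dots\wedge u_{i_s})\big)=\alpha(y)\,\frac1{s!}\sum_{\pi\in S_s}\operatorname{sgn}(\pi)\,a_{i_{\pi(1)}}\cdots a_{i_{\pi(s)}}.$$
This map is filtered. By (4), $da_i=\alpha(\delta u_i)$, which is even and central in $C$. The Leibniz rule therefore gives $d\Psi=\Psi\delta$.

The next lemma is Cartan's theorem. We include a proof for this particular map.

**Lemma 6.** *$\operatorname{gr}\Psi$ is a quasi-isomorphism.*

*Proof.* Let $p_i\in S^{m_i+1}(\mathfrak g)^{\mathfrak g}$ be the invariant extension of $f_i$. It is the symbol of $z_{f_i}$. Let $\bar A_i$ be the class of $A_{f_i}$ in $\overline{\mathcal W}^{2m_i+1}$. Identifying $S(\mathfrak k)^{\mathfrak k}$ with $R$, equation (3) gives $\bar d\bar A_i=p_i-j(f_i|_{\mathfrak t})$.

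Form $E=\overline{\mathcal W}\otimes\wedge(v_1,\dots,v_n)$, with $\deg v_i=2m_i+1$ and $\bar dv_i=p_i$. Extend the augmentation to $\varepsilon:E\to(\wedge\mathfrak p)^{\mathfrak k}$ by $v_i\mapsto0$. We claim that $\ker\varepsilon$ is acyclic.

Give $S^k(\mathfrak g)$ weight $k$, give $v_i$ weight $m_i+1$, and give $\wedge\mathfrak p$ weight 0. Then $\ker\varepsilon$ is the part of positive weight. The operator $\kappa$ raises weight, and the rest of $\bar d$ preserves it. Since $E$ is finite-dimensional in each degree, it suffices to prove acyclicity after dropping $\kappa$.

In weight $w>0$ we then have the relative Chevalley–Eilenberg complex with coefficients in the finite complex of $G$-modules $(S(\mathfrak g)\otimes\wedge(v))_w$. The invariant part of this coefficient complex is exact, because $S(\mathfrak g)^{\mathfrak g}=\mathbb C[p_1,\dots,p_n]$. The other isotypic parts contribute nothing, because $H(\mathfrak g,\mathfrak k;U)=0$ for every nontrivial irreducible $G$-module $U$. This proves the claim, so $\varepsilon$ is a quasi-isomorphism.

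Now put $u_i=\bar A_i-v_i\in E$. Then $E=\overline{\mathcal W}\otimes\wedge(u)$ and $\bar du_i=-j(f_i|_{\mathfrak t})$. So $j\otimes1:\operatorname{gr}\mathcal M\to E$ is a chain map. Filtering by the number of $u$'s and using Lemma 5 shows that it is a quasi-isomorphism. Its composite with $\varepsilon$ is $\operatorname{gr}\Psi$. ∎

## 3. The gradient formula

Fix $\mu\in X$. It is a regular element of $\mathfrak g$ lying in $\mathfrak k$, and $\operatorname{ad}\mu$ has real eigenvalues. Decompose by the sign of the eigenvalue:
$$\mathfrak k=\mathfrak k^-\oplus\mathfrak t\oplus\mathfrak k^+,\qquad \mathfrak p=\mathfrak p^-\oplus\mathfrak a\oplus\mathfrak p^+,\qquad \mathfrak n^\pm=\mathfrak k^\pm\oplus\mathfrak p^\pm .$$
Since $\mu\in W\rho$, the half sum of the roots of $\mathfrak n^+$ is $\mu$. Let $\rho_{\mathfrak k}$ be the half sum of the roots of $\mathfrak k^+$.

Put $N^\pm=\mathfrak n^\pm\otimes1+1\otimes\mathfrak p^\pm$. The Poincaré–Birkhoff–Witt theorem gives a projection
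$$\Pi:\mathcal A\to U(\mathfrak h)\otimes\mathrm{Cl}(\mathfrak a)\quad\text{with kernel}\quad N^-\mathcal A+\mathcal AN^+ .$$
Ordered monomials show two things. First, every element of positive $\operatorname{ad}\mu$-weight lies in $\mathcal AN^+$. Second, on the weight zero subalgebra $\mathcal A_0$, the kernel of $\Pi$ equals $\mathcal A_0\cap\mathcal AN^+=\mathcal A_0\cap N^-\mathcal A$. This is a two-sided ideal, so $\Pi$ is multiplicative on $\mathcal A_0$.

By definition, $\mathrm{hc}_\mu$ is the restriction of $\Pi$ to $\mathrm{Cl}(\mathfrak p)$. We view $\Pi(A)$ as a polynomial function of $\nu=\nu_{\mathfrak t}+\nu_{\mathfrak a}\in\mathfrak h$ with values in $\mathrm{Cl}(\mathfrak a)$. Then $\Pi(A)(0)=\mathrm{hc}_\mu(\varepsilon A)$.

**Proposition 7.** *For $y\in R$ and $f\in\mathbb C[\mathfrak h]^W$,*
$$\mathrm{hc}_\mu(c)=0,\qquad \mathrm{hc}_\mu(\alpha(y))=y(\mu),\qquad \mathrm{hc}_\mu(a_f)=\nabla f(\mu)_{\mathfrak a}.$$

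*Proof.* We shall use twice that an odd element of $\mathrm{Cl}(\mathfrak a)$ which anticommutes with $\mathfrak a$ is zero. This holds because all its contractions vanish.

For $h\in\mathfrak h$, let $M_h(x)=[h,x]_{\mathfrak p}$ for $x\in\mathfrak p$, and put $\gamma(h)=\frac14\sum_iM_h(e_i)e_i$. The operator $M_h$ preserves $\mathfrak p^\pm$ and kills $\mathfrak a$. With dual bases $x_i\in\mathfrak p^+$ and $x^i\in\mathfrak p^-$ we have
$$\gamma(h)=\tfrac14\sum_i\big(M_h(x_i)x^i+M_h(x^i)x_i\big),\qquad\text{so}\qquad \mathrm{hc}_\mu\gamma(h)=\tfrac12\operatorname{tr}(M_h|_{\mathfrak p^+}).$$

For $h\in\mathfrak t$ we have $\gamma(h)=\alpha(h)$, and $\mathrm{hc}_\mu\alpha(h)=B(\mu-\rho_{\mathfrak k},h)$.

For $h\in\mathfrak a$ we have $[h,\mathfrak k^+]\subset\mathfrak p^+$. Therefore
$$\mathrm{hc}_\mu\gamma(h)=\tfrac12\operatorname{tr}(\operatorname{ad}h|_{\mathfrak n^+})=B(\mu,h)=0.$$
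Since $[h,c]=2\gamma(h)$ in $\mathrm{Cl}(\mathfrak p)$, the odd element $\mathrm{hc}_\mu(c)$ anticommutes with $\mathfrak a$. Hence $\mathrm{hc}_\mu(c)=0$.

We now claim that
$$\Pi(D)(\nu)=\nu_{\mathfrak a},\qquad \Pi(z_f)(\nu)=f(\mu+\nu),\qquad \Pi(\Delta y)(\nu)=y(\mu+\nu_{\mathfrak t}).\tag{5}$$
The first formula holds because $\Pi$ kills $c$, $\hat x_ix^i$ and $\hat x^ix_i$. The second is the definition of $z_f$.

For the third, write $y\in Z(\mathfrak k)$ as $y_0+y_1$, with $y_1\in U(\mathfrak k)\mathfrak k^+$ and $y_0\in U(\mathfrak t)$ the polynomial $y(\,\cdot+\rho_{\mathfrak k})$. Elements of $\Delta(\mathfrak k^+)$ have positive weight, so $\Pi(\Delta y_1)=0$. For $h\in\mathfrak t$ we have $\Pi(\Delta h)(\nu)=B(\nu+\mu-\rho_{\mathfrak k},h)$. Multiplicativity now gives the third formula. Setting $\nu=0$ in it gives $\mathrm{hc}_\mu(\alpha(y))=y(\mu)$.

Put $b=\Pi(A_f)$ and apply $\Pi$ to (3). By (5),
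$$\tfrac12\big(\nu_{\mathfrak a}\,b(\nu)+b(\nu)\,\nu_{\mathfrak a}\big)=f(\mu+\nu)-f(\mu+\nu_{\mathfrak t}).$$
Take $\nu=sh$ with $h\in\mathfrak a$, and differentiate at $s=0$. This gives
$$h\,b(0)+b(0)\,h=2B(\nabla f(\mu),h).$$
So the odd element $b(0)-\nabla f(\mu)_{\mathfrak a}$ anticommutes with $\mathfrak a$, and is zero. Finally, $b(0)=\mathrm{hc}_\mu(a_f)$. ∎

Since $\mathrm{hc}_\mu(c)=0$, the map $\mathrm{hc}_\mu$ kills $dC$. It therefore induces an algebra map $\mathcal H\to\mathrm{Cl}(\mathfrak a)$.

## 4. Proof of Theorem 1

For $f\in\mathbb C[\mathfrak h]^W$ and $w\in W$ we have
$$\nabla f(w\nu)=w\nabla f(\nu).\tag{6}$$
So for $\mu\in X$, the map $u_i\mapsto\nabla f_i(\mu)$ is an isometry from $V$ onto $\mathfrak h$. Together with $y\mapsto y(\mu)$, it defines an algebra map $\mathrm{ev}_\mu:\mathcal M\to\mathrm{Cl}(\mathfrak h)$. This map kills $\delta\mathcal M$, because every $\delta u_i$ vanishes at $\mu$.

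Write $H_s(\mathcal M)$ for the homology of the Koszul complex $\mathcal M$ at $R\otimes q(\wedge^sV)$.

**Lemma 8.** *The maps $\mathrm{ev}_\mu$ send cocycles into $\mathrm{Cl}(\mathfrak a)$. They induce an algebra isomorphism $\mathrm{ev}:H(\mathcal M)\to\prod_{\mu\in X^+}\mathrm{Cl}(\mathfrak a)$, which takes $H_0(\mathcal M)=R/I_\rho$ onto $\mathbb C^{X^+}$.*

*Proof.* Koszul homology is killed by $I_\rho$. The zero set of $I_\rho$ in $\mathfrak t/W_K$ is the finite set $X/W_K$, which is represented by $X^+$. So $H(\mathcal M)$ is the direct sum of its localizations at these points. It suffices to treat one point $\mu\in X^+$, with maximal ideal $\mathfrak m\subset R$.

The point $\mu$ is $W_K$-regular, so $y\mapsto\nabla y(\mu)$ identifies $\mathfrak m/\mathfrak m^2$ with $\mathfrak t$. Identify $V$ with $\mathfrak h$ as above. Then the class of $\delta u$ in $\mathfrak m/\mathfrak m^2$ is $-u_{\mathfrak t}$.

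Choose bases $h_1,\dots,h_r$ of $\mathfrak t$ and $h_{r+1},\dots,h_n$ of $\mathfrak a$. Then $\delta h_1,\dots,\delta h_r$ is a regular system of parameters of $R_{\mathfrak m}$. For $k>r$ we have $\delta h_k\in\mathfrak m^2$, so
$$\delta h_k=\sum_{i\le r}b_{ki}\,\delta h_i\qquad\text{with } b_{ki}\in\mathfrak mR_{\mathfrak m}.$$
The elements $h_k'=h_k-\sum_ib_{ki}h_i$ are cocycles, and $\mathrm{ev}_\mu(h'_k)=h_k$.

The complex $R_{\mathfrak m}\otimes\wedge V$ is the tensor product of $\wedge(h'_{r+1},\dots,h'_n)$ with the Koszul complex of $\delta h_1,\dots,\delta h_r$. The latter is a resolution of $\mathbb C$. So the exterior monomials in the $h'_k$ form a basis of the localized cohomology. The map $\mathrm{ev}_\mu\circ q$ sends them to a basis of $\mathrm{Cl}(\mathfrak a)$. ∎

**Parts (a) and (b).** By Lemmas 4 and 6, $H(\Psi)$ is a filtered linear isomorphism. Let $\pi_{\mathfrak a}:\mathrm{Cl}(\mathfrak h)\to\mathrm{Cl}(\mathfrak a)$ be the linear map that corresponds under $q$ to the projection $\wedge\mathfrak h\to\wedge\mathfrak a$. Proposition 7 and the definition of $\Psi$ give
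$$\mathrm{hc}_\mu\circ\Psi=\pi_{\mathfrak a}\circ\mathrm{ev}_\mu .$$
On cocycles the right side equals $\mathrm{ev}_\mu$, by Lemma 8. Hence $\mathrm{hc}\circ H(\Psi)=\mathrm{ev}$, where $\mathrm{hc}=(\mathrm{hc}_\mu)_{\mu\in X^+}$.

Both $H(\Psi)$ and $\mathrm{ev}$ are bijective, so $\mathrm{hc}$ is bijective. Both $\mathrm{hc}$ and $\mathrm{ev}$ are multiplicative, so $H(\Psi)$ is multiplicative.

**Part (c).** The map $H(\Psi)$ takes $H_0(\mathcal M)=R/I_\rho$ onto $\mathrm{Pr}$. The projection of $\mathcal M$ onto $R\otimes\wedge^0V$ preserves the filtration and maps $\delta\mathcal M$ onto $I_\rho$. So the filtration that $H(\mathcal M)$ induces on $R/I_\rho$ is the quotient filtration. The last assertion is part of Lemma 8.

**Part (d).** If $X=\emptyset$, then $\mathcal H=0$ and there is nothing to prove. Otherwise let $f\in J$ and $\mu\in X$. Then $f(\rho)=f(\mu)=0$ and $\nabla f(\mu)\in\mathfrak a$. By (4), $a_f$ is a cocycle. Put $T(f)=[a_f]$. It is odd and has the stated filtration degree. Proposition 7 gives $\mathrm{hc}_\mu T(f)=\nabla f(\mu)$, and (b) gives uniqueness. By (6),
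$$\mathrm{hc}_\mu(T(f)^2)=B(\nabla f(\rho),\nabla f(\rho))\quad\text{for every }\mu\in X.$$
So $T(f)^2$ is this scalar, again by (b). ∎

By (6), if $\nabla f$ vanishes at one point of $X$, it vanishes at all of them. Hence
$$\mathrm{hc}_\mu:\mathcal P\to\mathfrak a\ \text{ is injective for each }\mu\in X.\tag{7}$$

## 5. Proof of Theorem 2

**(i) ⇒ (ii).** Let $\mu\in X$. The vectors $\nabla f_k(\mu)$ with $k>r$ are independent and lie in $\mathfrak a$, so they form a basis of $\mathfrak a$. By (7), the $T(f_k)$ with $k>r$ form a basis of $\mathcal P$. Also $\delta u_k=0$ for $k>r$. Let $V'$ be the span of these $u_k$.

The polynomials $f_1|_{\mathfrak t},\dots,f_r|_{\mathfrak t}$ have $0$ as their only common zero. So they form a regular sequence in $R$, which is a polynomial ring in $r$ variables. Hence
$$H(G/K)\cong H(\operatorname{gr}\mathcal M)=R/I_+\otimes\wedge V'.$$

Choose a graded complement $R^0$ to $I_+$ in $R$. The inclusion $R^0\otimes\mathrm{Cl}(V')\to\mathcal M$ is a filtered chain map, with zero differential on the source. Its associated graded is a quasi-isomorphism. By Lemma 4,
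$$R^0\otimes\mathrm{Cl}(V')\to H(\mathcal M)$$
is a filtered isomorphism.

In Koszul degree zero this says that $R^0\to R/I_\rho$ is a filtered isomorphism. Since $I_+\subset\operatorname{gr}I_\rho$, we get $\operatorname{gr}I_\rho=I_+$. Now apply $H(\Psi)$, which sends $u_k$ to $T(f_k)$. It follows that $V'\to\mathcal P$ and $\mathrm{Pr}\otimes\mathrm{Cl}(\mathcal P)\to\mathcal H$ are filtered isomorphisms. The latter is an algebra map because $\mathrm{Pr}$ is central. Thus $\operatorname{gr}\mathcal H\cong R/I_+\otimes\wedge V'\cong H(G/K)$.

**(ii) ⇒ (iii)** is clear.

**(iii) ⇒ (i).** Since $\mathcal H\neq0$, there is some $\mu\in X^+$. We have $\mathrm{hc}_\mu(\mathrm{Pr})=\mathbb C$. So $\mathrm{hc}_\mu(\mathcal P)\subset\mathfrak a$ generates $\mathrm{Cl}(\mathfrak a)$, and must equal $\mathfrak a$. Thus $J$ contains $n-r$ elements with independent differentials at $\rho$.

Let $Q=\mathbb C[\mathfrak h]^W/J\subset R$. It is a graded domain of dimension $r$, and $R$ is a finite $Q$-module. By the Jacobian criterion, $Q$ is regular at the maximal ideal $\mathfrak q$ of the orbit $W\rho$. The $Q$-module $R$ is maximal Cohen–Macaulay. By the Auslander–Buchsbaum formula, $R_{\mathfrak q}$ is free over $Q_{\mathfrak q}$. Since $\mathfrak qR=I_\rho$, we get
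$$\operatorname{rank}_QR=\dim R/I_\rho .$$

For each $s$, the space $\operatorname{gr}H_s(\mathcal M)$ is a subquotient of $H_s(\operatorname{gr}\mathcal M)$. By (iii) and Theorem 1(a), the total dimensions agree. So the dimensions agree for each $s$. For $s=0$ this gives $\dim R/I_+=\dim R/I_\rho$.

By the graded Nakayama lemma, $R$ is therefore generated over the domain $Q$ by $\operatorname{rank}_QR$ elements. So $R$ is free over $Q$. Regularity descends along faithfully flat extensions, so $Q$ is regular and $\dim Q_+/Q_+^2=r$.

Hence the homogeneous ideal $J$ has an $(n-r)$-dimensional image in the space of indecomposables of $\mathbb C[\mathfrak h]^W$. Lift a homogeneous basis of this image to $J$, and complete it to a system of generators. This gives (i).

**Fixed algebras of automorphisms.** Let $\mathfrak k=\mathfrak g^\sigma$. The centralizer $\mathfrak l$ of $\mathfrak t$ in $\mathfrak g$ is reductive and $\sigma$-stable, and $\mathfrak l^\sigma=\mathfrak t$ is central in it. A semisimple automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector [BM]. So $[\mathfrak l,\mathfrak l]=0$ and $\mathfrak l=\mathfrak h$.

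Thus $\mathfrak t=\mathfrak h^\sigma$ contains a regular element on which all roots are real. The positive system it defines is $\sigma$-stable. Its half sum $\mu$ is therefore fixed by $\sigma$, so $\mu\in X$.

Since $\sigma$ acts semisimply on $\mathbb C[\mathfrak h]^W$, we may choose generators with $f_i\circ\sigma^{-1}=\epsilon_if_i$. Then $\sigma\nabla f_i(\mu)=\epsilon_i\nabla f_i(\mu)$. These gradients form a basis of $\mathfrak h$, so exactly $n-r$ of the $\epsilon_i$ differ from 1. The corresponding $f_i$ vanish on $\mathfrak t$. This proves (i).

**Formula (1).** By a theorem of Rohr [R2],
$$\mathcal F_\mu^{(m)}=\operatorname{span}\{\nabla f_i(\mu):m_i\le m\}.\tag{8}$$
We recall the argument. Extend $f_i$ to an invariant polynomial $\check f_i$ on $\check{\mathfrak g}$. Its differential $d\check f_i:\check{\mathfrak g}\to\check{\mathfrak g}^*$ is equivariant of degree $m_i$, and it equals $\nabla f_i(\mu)$ at $\mu$. Since $[\mu,\check e]=\check e$,
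$$\exp(s\operatorname{ad}^*\check e)\,\nabla f_i(\mu)=d\check f_i(\mu-s\check e).$$
The right side has degree at most $m_i$ in $s$. This proves "$\supset$" in (8). By [K59], the principal $\mathfrak{sl}_2$ decomposes $\check{\mathfrak g}^*$ into irreducible modules of dimensions $2m_i+1$. So both sides of (8) have the same dimension.

Now assume (i). The $\nabla f_i(\mu)$ form a basis of $\mathfrak h$, and those with $i>r$ form a basis of $\mathfrak a$. So by (8), $\mathfrak a\cap\mathcal F^{(m)}_\mu$ is spanned by the $\nabla f_k(\mu)$ with $k>r$ and $m_k\le m$. We showed that $V'\to\mathcal P$ is a filtered isomorphism, so the corresponding $T(f_k)$ span $F_{2m+1}\mathcal P$. This proves (1). ∎

## 6. Proof of Theorem 3

Let $\theta$ be the involution equal to $1$ on $\mathfrak k$ and $-1$ on $\mathfrak p$. Theorem 2 applies with $\sigma=\theta$, and $\mathcal H=C$.

Choose the $f_i$ to be real on the real form $\mathfrak h_{\mathbb R}=\mathfrak h\cap i\,\mathrm{Lie}(G)$, on which $B$ is positive definite. As in §5, we can also arrange that $\theta f_i=f_i$ for $i\le r$ and $\theta f_i=-f_i$ for $i>r$. Order them so that $m_{r+1}\le\dots\le m_n$.

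### 6.1 The decomposition is graded

Let $\tau(x)$ be the degree zero part of $q^{-1}(x)$. Then $\tau(xy)=\tau(yx)=\tilde B(x,y)$. The spaces $C^k=q((\wedge^k\mathfrak p)^{\mathfrak k})$ are mutually orthogonal for this form, and the form is nondegenerate on each of them. Therefore
$$C^k=F_kC\cap(F_{k-1}C)^\perp.\tag{9}$$

By Theorem 1(d), the Gram matrix of $T(f_{r+1}),\dots,T(f_n)$ is real and positive definite. The Gram–Schmidt process gives a basis $\phi_{r+1},\dots,\phi_n$ of $\mathcal P$ with $\phi_i\phi_k+\phi_k\phi_i=2\delta_{ik}$. It has the same flag of initial spans, so it is adapted to the filtration.

For $L\subset\{r+1,\dots,n\}$, let $\phi_L$ be the ordered product and put $\ell(L)=\sum_{i\in L}(2m_i+1)$. Theorem 2(ii) says that
$$F_kC=\bigoplus_L\,(F_{k-\ell(L)}\mathrm{Pr})\,\phi_L.\tag{10}$$

We claim that $\tau(y\phi_L)=0$ for $y\in\mathrm{Pr}$ and $L\neq\emptyset$. If $|L|$ is odd, this follows from parity. If $|L|$ is even, write $\phi_L=\phi_i\phi_{L'}$ with $|L'|$ odd. Since $y$ is central,
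$$\tau(y\phi_L)=\tau(\phi_i\,y\phi_{L'})=\tau(y\phi_{L'}\phi_i)=-\tau(y\phi_L).$$
This proves the claim. Since $\phi_L\phi_{L'}=\pm\phi_{L\triangle L'}$, the spaces $\mathrm{Pr}\,\phi_L$ are mutually orthogonal.

The projection of $C$ onto $\mathrm{Pr}$ along the other summands is therefore self-adjoint. By (10) it preserves every $F_kC$. By (9) it preserves every $C^k$. So $\mathrm{Pr}$ is graded, which means that $\mathrm{Pr}=q(\operatorname{gr}\mathrm{Pr})$. By Theorem 1(c), $F_k\mathrm{Pr}=\alpha(F_kR)$. Hence $\operatorname{gr}\mathrm{Pr}=\lambda(S(\mathfrak k)^{\mathfrak k})$.

Now let $y\in\mathrm{Pr}\cap C^k$. The element $y\phi_L$ is orthogonal to $\mathrm{Pr}\,\phi_{L'}$ for $L'\ne L$. For $y'\in F_{k-1}\mathrm{Pr}$ we have $\tau(y\phi_Ly'\phi_L)=\pm\tau(yy')=0$. So $y\phi_L\in C^{k+\ell(L)}$, by (9) and (10).

A homogeneous element equals $q$ of its symbol. Writing symbols with a bar, we obtain
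$$y\,\phi_{i_1}\cdots\phi_{i_s}=q(\bar y\wedge\bar\phi_{i_1}\wedge\dots\wedge\bar\phi_{i_s})\qquad(i_1<\dots<i_s).\tag{11}$$
In particular $\mathcal P=q(\operatorname{gr}\mathcal P)$. The space $\operatorname{gr}\mathcal P$ is spanned by the symbols $\bar a_k=\varepsilon(\bar A_k)$ with $k>r$.

### 6.2 The symbols span $P_\wedge(\mathfrak p)$

Let $(\xi_b)$ be an orthonormal basis of $\mathfrak g$. Let $\lambda_{\mathfrak g}:S(\mathfrak g)\to\wedge\mathfrak g$ be the algebra map with $\lambda_{\mathfrak g}(\xi)=\frac14\sum_b[\xi,\xi_b]\wedge\xi_b$. We use the transgression theorem of Cartan, Chevalley and Koszul in its explicit form (see [K97] or [Me, Chapters 6 and 10]). It says that $P_\wedge(\mathfrak g)$ has the basis
$$t(p_k)=\sum_b\xi_b\wedge\lambda_{\mathfrak g}(\partial_{\xi_b}p_k),\qquad k=1,\dots,n.$$
Restriction to $\mathfrak p$ sends $\lambda_{\mathfrak g}(\xi)$ to $\lambda(\xi)$ for $\xi\in\mathfrak k$, and to $0$ for $\xi\in\mathfrak p$. So $P_\wedge(\mathfrak p)$ is spanned by the elements
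$$\omega_k=\sum_ie_i\wedge\lambda\big((\partial_{e_i}p_k)|_{\mathfrak k}\big).$$
For $k\le r$, the polynomial $\partial_{e_i}p_k$ is $\theta$-odd. It therefore vanishes on $\mathfrak k$, and $\omega_k=0$.

For $k>r$ we compare $\omega_k$ with $\bar a_k$ by the usual Chern–Simons homotopy. Let $s$ be an even variable and $ds$ an odd one. Define a map of supercommutative algebras
$$\Phi:S(\mathfrak g)\otimes\wedge\mathfrak p\to\mathbb C[s,ds]\otimes\wedge\mathfrak p$$
by
$$\Phi(x)=sx,\qquad \Phi(\hat x)=ds\,x,\qquad \Phi(\hat\xi)=(1-s^2)\lambda(\xi)\qquad(x\in\mathfrak p,\ \xi\in\mathfrak k).$$

We check that $\Phi\bar d=ds\,\partial_s\Phi$ on generators, using (2) and $[\mathfrak p,\mathfrak p]\subset\mathfrak k$.

- For $x\in\mathfrak p$, both sides applied to $x$ equal $ds\,x$.
- For $\xi\in\mathfrak k$, we have $\Phi(\bar d\hat\xi)=\frac12s\,ds\sum_i[e_i,\xi]\wedge e_i=-2s\,ds\,\lambda(\xi)$, as required.
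- For $x\in\mathfrak p$, we need $\Phi(\bar d\hat x)=0$. It is a multiple of
$$\sum_i\lambda([e_i,x])\wedge e_i=-\tfrac14\sum_{i,j,l}B(x,[e_i,[e_j,e_l]])\,e_l\wedge e_j\wedge e_i,$$
and this vanishes by the Jacobi identity.

For $k>r$, write $\Phi(\bar A_k)=b(s)+ds\,b_1(s)$, with $b$ and $b_1$ taking values in $\wedge\mathfrak p$. Then $b(1)=\varepsilon(\bar A_k)=\bar a_k$. Also $b(0)=0$, because $\bar A_k$ is odd. We have $\bar d\bar A_k=p_k$ and $p_k|_{\mathfrak k}=0$. Expanding $p_k$ in the $\mathfrak p$-variables and using $(ds)^2=0$, we get
$$ds\,\partial_sb=\Phi(p_k)=(1-s^2)^{m_k}\,ds\,\omega_k .$$
Hence
$$\bar a_k=\Big(\int_0^1(1-s^2)^{m_k}\,ds\Big)\,\omega_k .$$
The integral is positive, so $\operatorname{gr}\mathcal P=P_\wedge(\mathfrak p)$.

By §6.1, $\mathcal P=qP_\wedge(\mathfrak p)$. For $\phi\in\mathcal P$, the scalar $\phi^2$ equals $\tau(\phi^2)=\tilde B(\phi,\phi)$. The form is nondegenerate because the $\phi_i$ are orthonormal. This proves (a). Part (b) follows from §6.1 and (11).

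### 6.3 The primitives are diagonal

Let $\mu$ and $\mu'=w\mu$ lie in $X^+$. Let $\beta$ be a root with opposite signs on $\mu$ and $\mu'$, and let $e_\beta$ be a root vector. Then $\beta$ vanishes at a point $h_0$ of the segment from $\mu$ to $\mu'$. This segment lies in the open dominant chamber of $\mathfrak k$, so $h_0$ is $\mathfrak k$-regular.

The $\mathfrak k$-component of $e_\beta$ commutes with $h_0$, so it lies in $\mathfrak t$. It also has nonzero $\operatorname{ad}\mu$-weight, so it is zero. Thus $e_\beta\in\mathfrak p$. For $h\in\mathfrak a$ we then have
$$\beta(h)e_\beta=[h,e_\beta]\in\mathfrak k\cap\mathfrak p=0.$$
So the reflection $s_\beta$ fixes $\mathfrak a$ pointwise.

A minimal gallery from $\mu$ to $\mu'$ writes $w$ as a product of such reflections. By (6), $\nabla f(\mu')=\nabla f(\mu)$ for every $f\in J$. So $\mathrm{hc}(\mathcal P)$ lies in the diagonal copy of $\mathfrak a$. The dimensions agree, which proves (c). ∎

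## 7. Disconnected subgroups and examples

**Corollary 9.** *Let $K'\subset G$ be a closed subgroup with identity component $K$. Then*
$$H(\mathrm{Cl}(\mathfrak p)^{K'},d)\cong H(R^{K'}\otimes\mathrm{Cl}(V),\delta)$$
*as filtered algebras. Under the conditions of Theorem 2, this algebra is $\mathrm{Pr}^{K'}\otimes\mathrm{Cl}(\mathcal P)$. In that case it equals $\mathrm{Cl}(\mathcal P)$ exactly when $K'$ permutes the minimal idempotents of $\mathrm{Pr}$ transitively.*

*Proof.* The finite group $K'/K$ acts on $\mathcal W$, $C$ and $R=Z(\mathfrak k)$. It fixes $D$ and every $z_f$. It also fixes $f|_{\mathfrak t}$, because $R\to H(\mathcal W)$ is equivariant and injective. By averaging, we may take $A_f$ to be invariant.

Then $\Psi$ is equivariant for the trivial action on $V$, and $\mathcal P$ is fixed pointwise. Take invariants in Theorems 1(a) and 2(ii). The last assertion follows from $\mathrm{Pr}\cong\mathbb C^{X^+}$. ∎

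This extends [CGKP, Theorem 1.1(a)]. For their case $O(2n)$, take $G=PU(2n)$ and let $K'$ be the image of $O(2n)$.

**The pair $(\mathfrak e_6,\mathfrak{sp}_8)$.** The degrees of $E_6$ are $2,5,6,8,9,12$. The involution is outer, so it acts on $\mathfrak h$ by an element of $-W$. Hence the generators of degrees 5 and 9 vanish on $\mathfrak t$, and the primitives have degrees 9 and 17. The degrees of $C_4$ are $2,4,6,8$, so $\operatorname{gr}\mathrm{Pr}$ has Poincaré polynomial $1+t^8+t^{16}$.

In standard coordinates, the nonzero weights of $\mathfrak p$ are $\pm x_i\pm x_j$ for $i<j$, and $\pm x_1\pm x_2\pm x_3\pm x_4$. Each has multiplicity one. They cut the dominant chamber of $\mathfrak k$ into three chambers. The corresponding half sums are
$$X^+=\{(11,5,3,1),\ (10,6,4,2),\ (9,7,5,1)\}.$$
The invariant $y=\sum x_i^4$ separates these points. Therefore
$$\mathrm{Cl}(\mathfrak p)^{\mathfrak k}\cong\frac{\mathbb C[y]}{\big((y-15348)(y-11568)(y-9588)\big)}\otimes\mathrm{Cl}(\phi,\phi').$$
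Here $y$ has filtration degree 8. The primitives $\phi\in q(\wedge^9\mathfrak p)$ and $\phi'\in q(\wedge^{17}\mathfrak p)$ satisfy $\phi^2=\phi'^2=1$ and $\phi\phi'=-\phi'\phi$.

**The group case.** For the diagonal subgroup of $G\times G$, the set $X^+$ has one element and $\mathfrak p\cong\mathfrak g$. Theorem 3 and (1) then reprove Kostant's theorem on $\mathrm{Cl}(\mathfrak g)^{\mathfrak g}$, the Bazlov–Kostant theorem, and Kostant's Clifford algebra conjecture. The proof does not use the Zhelobenko invariants of [J].

**Non-symmetric pairs.** Each of the following behaviours occurs.

- $\mathrm{Spin}(8)/G_2$ comes from triality, so Theorem 2 applies. Here $\mathcal H$ is a Clifford algebra on two generators of degree 7.
- For $\mathrm{Spin}(7)/G_2$ we have $\mathfrak t=\{x_1+x_2+x_3=0\}$ and $\rho=\frac12(5,3,1)$. So $X=\emptyset$ and $\mathcal H=0$.
- For $G=SU(5)$ and the torus with $\mathfrak t=\{x_1+x_2=0\}$, we have $|X^+|=24$, so $\dim\mathcal H=48$. Two distinct $W$-translates of $\mathfrak t$ pass through $\rho=(2,1,0,-1,-2)$. Hence $\nabla f(\rho)=0$ for all $f\in J$, and $\mathcal P=0$. The product form fails here, while Theorem 1 still applies.
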